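# The Sample Complexity of Markov Equilibria in Multi-Player Stochastic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many trajectories are needed to learn a correlated equilibrium of a finite-horizon stochastic game with many players, when recommendations must be independent across state-step pairs. Let the game have $S$ states, horizon $H$ and $N$ actions per player, and let $\varepsilon$ be the error per step. We begin with a lower bound: for $\varepsilon\le H^{-13}$, even a centralized learner needs $\tilde\Omega(S^2H^2N/\varepsilon^2)$ trajectories to find a coarse equilibrium of this kind. Polylogarithmically many players suffice for this. We then give a decentralized algorithm which generates an extensive-form correlated equilibrium from $\tilde O(S^2H^2N^2/\varepsilon^2)$ trajectories, and a coarse one from $\tilde O(S^2H^2N/\varepsilon^2)$. It uses neither communication nor shared randomness, and improves the best known bounds by a factor of $H^2$. In the range of the lower bound, the coarse rate is optimal in every parameter and the extensive-form rate is optimal in $S$, $H$ and $\varepsilon$, up to logarithmic factors.

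## 1 Introduction

When agents act in a common environment, their choices determine both what they earn now and which situations they face later. Stochastic games are the standard model of such interactions. With many players, Nash equilibria are intractable and the payoff tables are too large to estimate. One therefore asks for a correlated equilibrium which the players can learn by playing.

Brown (2021) posed this problem for finite horizons and bandit feedback. That paper's main algorithm, PLL, generates an extensive-form correlated equilibrium (EFCE) whose recommendations are independent across state-step pairs. Such equilibria are now called *Markov*. PLL needs no communication or shared randomness, but its guarantee allows $(S+1)^H+1$ epochs.

Polynomial bounds have since been found. Those which avoid an exponential dependence on the number of players are all at least quadratic in $S$. A linear dependence suffices for a single agent, for non-Markov equilibria, and for Markov equilibria when a simulator is available. It is natural to expect the second factor of $S$ to be removable. We show that it is not, and we determine the dependence on the horizon as well.

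### 1.1 Results and Techniques

The table counts trajectories when a deviation may gain $\varepsilon H$ in total. NFCCE stands for normal-form coarse correlated equilibrium. Logarithmic factors, including those in the number of players, are omitted.

| | Markov EFCE | Markov NFCCE |
|---|---|---|
| Brown (2021) | exponential in $H$ | exponential in $H$ |
| Wang et al. (2023) | – | $S^2H^4N/\varepsilon^2$ |
| Cui et al. (2023) | $S^2H^4N^2/\varepsilon^2$ | $S^2H^4N/\varepsilon^2$ |
| **Upper bound (Theorem 2)** | $S^2H^2N^2/\varepsilon^2$ | $S^2H^2N/\varepsilon^2$ |
| **Lower bound (Theorem 1)** | $S^2H^2N/\varepsilon^2$ | $S^2H^2N/\varepsilon^2$ |
| Single-agent lower bound | $SHN/\varepsilon^2$ | $SHN/\varepsilon^2$ |

The lower bound hides a chain of $\Theta(SH)$ keys, each of which costs $\tilde\Omega(SHN/\varepsilon^2)$ trajectories to obtain from the previous one. The main difficulty is to force every equilibrium to reach the end of the chain. We use the fact that a Markov policy must behave the same way at a state however it was reached.

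The algorithm re-solves steps as new states are discovered. Restarting the whole backward induction after each discovery may solve each step about $SH$ times. We organize exploration over dyadic intervals of steps, so that re-solving an interval raises a potential in proportion to its length. The average step is then solved $\tilde O(S)$ times. A variance-sensitive local learner saves the other factor of $H$.

Two gaps remain. For EFCEs our bounds differ by a factor of $N$, which we do not know how to close even in one-shot games. We also do not know whether the factor $H^2$ is necessary when $\varepsilon>H^{-13}$. Most proofs are in Appendix A.

### 1.2 Comparison with Related Work

Daskalakis et al. (2023) learned Markov coarse equilibria at a cost cubic in $S$ and $1/\varepsilon$. Cui et al. (2023) and Wang et al. (2023) obtained the bounds above. All three explore by replaying earlier correlated policies, which takes shared randomness. We also use replay.

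V-learning and its relatives (Jin et al., 2021; Song et al., 2022) find *non-Markov* equilibria, at best with $\tilde O(SH^3N/\varepsilon^2)$ trajectories in the coarse case and $\tilde O(SH^3N^2/\varepsilon^2)$ in the correlated case. Li et al. (2022) find Markov coarse equilibria with $\tilde O(SH^2MN/\varepsilon^2)$ simulator queries, where $M$ is the number of players. Theorem 1 separates our problem from both. The best earlier lower bound that we know is the single-agent one (Domingues et al., 2021). Foster et al. (2023) and Anagnostides et al. (2026) prove hardness for other solution concepts.

Several of our tools are borrowed:

- The local learner combines the reduction of Blum and Mansour (2007), the log-barrier analysis of Wei and Luo (2018), and the bonus technique of Lee et al. (2020) and Zimmert and Lattimore (2022).
- Variances are summed along trajectories as in Azar et al. (2017).
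- Logarithmic coverage potentials appear in reward-free exploration (Li et al., 2024).
- Hidden paths are a classical source of query lower bounds (Hirsch et al., 1989), and Daskalakis et al. (2023) use continuation values to pass information between players.

## 2 Markov Equilibria in Stochastic Games

A game has $M$ players with $N$ actions each, a set $\mathcal X$ of $S$ states, a horizon $H$ and an initial distribution $p_0$. At a *pair* $(x,h)$, the action profile determines the joint law of the rewards, which lie in $[0,1]$, and the next state. The players play repeated trajectories. Each observes only the states and its own actions and rewards.

**Definition 1.** A *Markov distribution* $D$ assigns a distribution $D(x,h)$ over action profiles to each pair, and profiles are drawn independently across pairs. It is an *$\varepsilon$-EFCE* if no player gains more than $\varepsilon H$ in expectation by replacing each recommendation $j$ at $(x,h)$ with some $f(j,x,h)$. It is an *$\varepsilon$-NFCCE* if this holds for all $f$ which ignore $j$.

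These are the definitions of Brown (2021), restricted to the form that PLL outputs. Every $\varepsilon$-EFCE is an $\varepsilon$-NFCCE.

We use the following form of Freedman's inequality, which follows from $e^u\le1+u+u^2$ for $|u|\le 1$ and Ville's inequality. Let $X_k$ be adapted, with $|\lambda X_k|\le1$, and let $\mathbb E_k$ condition on the past. With probability at least $1-e^{-\iota}$, for all $n$,

$$\sum_{k\le n}(X_k-\mathbb E_kX_k)\le\lambda\sum_{k\le n}\mathbb E_kX_k^2+\iota/\lambda.\tag{1}$$

## 3 Hardness of Learning Markov Equilibria

**Theorem 1.** *Let $\ell=\lceil C\log(SHN/\varepsilon)\rceil$ for a large absolute constant $C$. Suppose that $N\ge2$, $S,H\ge100\ell$, $M\ge\ell^2$ and $\varepsilon\le H^{-13}$. Any algorithm which outputs a Markov $\varepsilon$-NFCCE with probability at least $1/2$ on every such game needs*

$$\Omega\!\left(\frac{S^2H^2N}{\ell^4\varepsilon^2}\right)$$

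*trajectories in the worst case. This holds even if it controls all players and sees all rewards.*

Taking $N=2$, $H=\Theta(\log S)$ and $\varepsilon=H^{-13}$ gives the following.

**Corollary 1.** *For no constant $c>0$ do $S^{2-c}\,\mathrm{poly}(M,N,H,1/\varepsilon)$ trajectories suffice to learn a Markov NFCCE.*

In the hard game, solving a slow puzzle reveals the next key in a chain. Earlier steps read this key from later steps and then face a new puzzle. After $\Theta(H)$ puzzles, play is sent into a cache, which is then forced to display a later key. This starts a new round of puzzles.

**Parameters.** Let $J$ be the power of two in $(S/8,S/4]$, and set

$$B=\lfloor H/10\rfloor,\quad L=2B+1,\quad T=JB,\quad \xi=H^{-2},\quad\Delta=400\ell^2\varepsilon.$$

We describe *payments* $r\in[-1,1]$, and the rewards are $(1+r)/2$. Unspecified payments are zero. Unspecified transition probability goes to an absorbing null state.

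**Secrets.** Draw keys $z_{-2},\dots,z_T\in\{\pm1\}^\ell$. Draw a password $\pi(u,k)\in[N]^\ell$ for each puzzle pair $u$ (defined below) and each $0\le k<T$. All are uniform and independent.

**Players.** There are two *solver teams* of $\ell$ players, indexed modulo 2. The other relevant players are *readers*, whose action 1 means $+1$ and whose other actions mean $-1$. They form:

- two *stage teams*, each with five registers indexed modulo 5, where a register consists of one flag player and $\ell$ key players;
- two *cache teams* and $\log_2J$ *gate teams*, each of $\ell$ players.

A pair may have one *active* reader team and a *probe target*. It moves to the target with probability $\xi(3+\bar a)/4$, where $\bar a\in[-1,1]$ is the average action of the active team.

**Messages.** Let $\theta_k=\frac14+\frac{(k-1)\bmod B}{4B}$. For $0\le s\le T$, the message $\mathsf E(s)$ is a vector of payments to a stage team. For each $k\in[s-2,s+2]$, it pays $\mathbf 1[k\le s]-\theta_k$ to the flag player of register $k$. It pays the vector $z_k$ to that register's key players if $k\le s$.

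**Puzzle pairs.** Each step $h\le L$ has $J$ puzzle pairs, at which stage team $h\bmod2$ is active. The probe target is a uniform puzzle pair of step $h+1$, or the root of the tree below if $h=L$.

The *stage* $t$ of a profile is the largest $k\in[T-1]$ such that register $k$ of the active team has flag $+1$ and spells $z_k$. It is 0 if there is none. The pair $u$ is *solved* if solver team $t\bmod 2$ plays $\pi(u,t)$. The pair pays $\mathsf E(s)$ to the inactive stage team, where $s=t+\mathbf 1[\text{solved}]$. It has two further transitions.

- With probability $1/4$ it enters *channel* $j=\lfloor(t+1)/B\rfloor$, provided $1\le j<J$.
- With probability $1/2$ it draws a uniform $b\in[\ell]$ and a sign. The sign has mean $\Delta$ if solver $b$ of team $t\bmod2$ plays $\pi(u,t)_b$, and mean 0 otherwise. Play moves to an absorbing state which pays that solver this sign in every step after $H/2$.

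**Gates.** Take a complete binary tree with leaves $0,\dots,J-1$. Its internal nodes are gates $1,\dots,J-1$, where gate $j$ separates leaf $j-1$ from leaf $j$. A node of depth $d$ is a pair at step $L+1+d$. Gate team $d$ is active at the gates of depth $d$.

Gate $j$ is *lit* if its team spells $z_{jB}$. With probability $1-2/\ell$ it moves to its right child if lit and to its left child otherwise. If lit, it enters channel $j$ with probability $1/\ell$. Leaf $e$ pays $\mathsf E(eB)$ to stage team $L\bmod2$.

**Caches.** Gate $j$, also written $c(j,0)$, is followed in consecutive steps by pairs $c(j,1),\dots,c(j,\ell)$. The probe target of $c(j,d)$ is $c(j,d+1)$. For $1\le d<\ell$, cache team $d\bmod 2$ is active at $c(j,d)$, and the pair is lit if this team spells $z_{jB}$. The bottom pair $c(j,\ell)$ is always lit. For $d\ge1$, a lit $c(j,d)$ pays $z_{jB}$ to the team active at $c(j,d-1)$.

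Channel $j$ is a state which ignores actions. It waits, and leads to each of $c(j,2),\dots,c(j,\ell)$ with total probability $1/\ell$.

**Start.** Using a waiting state which ignores actions, play enters each puzzle pair with probability $1/(2LJ)$, and the root with probability $1/2$.

The game uses at most $3J+4\ell+2\le S$ states and $\ell^2$ players, and play is absorbed by step $H/2$. However the players act, each puzzle pair is visited with probability between $1/(2LJ)$ and $1/(LJ)$. Pairs of the same step are equally likely.

**Lemma 1.** *If the keys are distinct, every Markov $\varepsilon$-NFCCE lights gate $J-1$ with probability at least $1-\xi$.*

**Lemma 2.** *Let $n=\lfloor N/\Delta^2\rfloor$ and $R=\lfloor nLJ/8\rfloor$. If an algorithm uses at most $(J-1)(B-1)R$ trajectories, a profile drawn from its output at gate $J-1$ lights that gate with probability at most $0.03$. The probability includes the draw of the secrets.*

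*Proof of Theorem 1.* The keys are distinct with probability at least $0.99$. By Lemma 1, a successful algorithm lights gate $J-1$ with probability at least $0.49(1-\xi)$. By Lemma 2, it needs more than $(J-1)(B-1)R=\Omega(S^2H^2N/\Delta^2)$ trajectories. ∎

## 4 Learning from Repeated Trajectories

**Theorem 2.** *For all $\varepsilon,\delta\in(0,1)$ there is a decentralized polynomial-time algorithm, using no communication or shared randomness, which with probability at least $1-\delta$ generates a Markov $\varepsilon$-EFCE from*

$$O\!\left(\frac{S^2H^2N^2}{\varepsilon^2}\,\mathrm{polylog}\frac{MSHN}{\varepsilon\delta}\right)$$

*trajectories. For a Markov $\varepsilon$-NFCCE, $N^2$ can be replaced by $N$.*

In this section the players have shared randomness, which Section 5 removes. By adding reward-free steps and halving $\varepsilon$, we may assume $H=2^\Lambda$ with $\Lambda\ge1$. For large constants $C_i$, set

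$$\iota=C_0\log\frac{MSHN}{\varepsilon\delta},\quad\eta=\frac{\varepsilon}{200H},\quad K=\left\lceil\frac{C_1SH\Lambda\Gamma}{\varepsilon^2}\right\rceil,\quad\kappa=\lceil C_2\iota\Lambda^4\rceil.$$

Here $\Gamma=N^2\iota^2$ for EFCEs and $\Gamma=N\iota^2$ for NFCCEs. A *batch* is $\kappa K$ trajectories. Each concentration event below fails with probability $O(e^{-\iota})$, and we use polynomially many, so we assume throughout that all of them hold.

### 4.1 Local Learning with a Variance Bound

Fix a pair. In its $k$th visit, each player receives feedback $y_k\in[0,H]$, whose law is a fixed function of the action profile. Let $\bar y_n$ and $\hat\sigma_n^2$ be the empirical mean and variance of $y_1,\dots,y_n$, with $\bar y_0=0$.

**Algorithm 1: Local Learner.** Let $\eta_0=\eta/(32\iota)$ and $\zeta=1/(N\kappa K)$. Keep $N$ rows $j$ for EFCEs, and one row for NFCCEs. In round $k$:

- Let $q_k(j,\cdot)$ maximize $\langle q,\sum_{k'<k}G_{k'}(j,\cdot)\rangle+\eta_0^{-1}\sum_l\ln q(l)$ over distributions on $[N]$ with all entries at least $\zeta$.
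- Play $l_k\sim p_k=\sum_j\omega_k(j)q_k(j,\cdot)$. With $N$ rows, $\omega_k=p_k$ is the stationary distribution of $q_k$. With one row, $\omega_k=1$.
- Let $d_k=y_k-\bar y_{k-1}$ and $\rho_k(j,l)=\max_{k'\le k}1/q_{k'}(j,l)$, with $\rho_0=0$. Set

$$G_k(j,l)=\frac{\omega_k(j)\mathbf 1[l_k=l]}{p_k(l)}(d_k+\eta d_k^2)+\frac{\rho_k(j,l)-\rho_{k-1}(j,l)}{4\eta_0}.$$

After $n$ visits, the *local distribution* draws a common uniform index $k\in[n]$ and has every player sample from its own $p_k$. Each player also computes $Y=\bar y_n+4\eta\hat\sigma_n^2+C_3\Gamma/(\eta n)$.

**Lemma 3.** *Let $1\le n\le\kappa K$. Let $\mathbb Ey$ and $\sigma^2$ be the mean and variance of a player's feedback under the local distribution. Then:*

*(a) every deviation (a swap function, or a fixed action in the coarse case) has expected feedback at most $Y$;*

*(b) $Y-\mathbb Ey\le9\eta(\sigma^2+1)+O(\Gamma/(\eta n))$.*

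### 4.2 Optimistic Value Estimates

To *solve step $h$*, the players play one batch. They reach step $h$ by a fixed *roll-in* policy and run a fresh copy of Algorithm 1 at each pair $(x,h)$. The feedback is the reward plus $\bar V_{h+1}$ of the next state, where $\bar V_{H+1}=0$.

Let $n_h(x)$ be the number of visits. We take $D(x,h)$ to be the local distribution and set $\bar V_h(x)=\min\{Y,H-h+1\}$. At an unvisited pair, everyone plays action 1 and $\bar V_h(x)=H-h+1$.

**Lemma 4.** *Suppose each step was last solved using the final $\bar V_{h+1}$. Let $\mu_h\ge0$ be functions with $n_h(x)\ge1+\mu_h(x)$ whenever $\mu_h(x)\ge1$, and put $g_h=1/(1+\mu_h)$. Let $\tau$ be the first step at which $\mu_\tau(x_\tau)<1$, or $H+1$ if there is none. If*

$$\mathcal G:=\mathbb E_D\sum_{h\le\min(\tau,H)}g_h(x_h)\le\frac{4SH(\Lambda+1)}K,\tag{2}$$

*then $D$ is an $\varepsilon$-EFCE (an $\varepsilon$-NFCCE in the coarse case).*

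### 4.3 Recursive Local Learning

It remains to choose roll-ins which give (2). Arrange the steps in a binary tree of dyadic intervals. We write a non-leaf interval as $I=[a,b)$, with halves $I^-=[a,c)$ and $I^+=[c,b)$.

Let $w_t$ be the length of the longest dyadic interval starting at $t$. Then

$$w_c=|I|/2,\qquad\sum_tw_t\le H(\Lambda+1),\qquad\sum_{t\in I^+}w_t\le\Lambda w_c.$$

For each $I$ and state $y$, keep a *router*: a probability distribution over stored Markov distributions for the steps in $I^-$. Initially it has everyone play action 1. Let $R_I(y,\cdot)$ be the law of the state at step $c$ when we start from $(y,a)$ and follow a draw from this router.

The steps before $t$ are partitioned by the intervals $I^-$ for which $t\in I^+$. The *roll-in for $t$* follows the routers of these intervals in order. If $t$ lies in a dyadic interval starting at $a$, let $R_{a\to t}$ be the kernel of this roll-in from step $a$ to step $t$. Let $D_{a\to t}$ be the corresponding kernel of the current $D$. Define

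$$\mu_t=Kp_0R_{1\to t},\qquad g_t=\frac1{1+\mu_t},\qquad P_I=\sum_{t\in I}w_tR_{a\to t}\,g_t,$$

where the last definition also applies to leaves. Thus $P_I=P_{I^-}+R_IP_{I^+}$. Changing a router of $I$ changes $\mu_t$ only for $t\in I^+$.

The algorithm compares

$$U_y=\mu_a(y)\,(D_{a\to c}P_{I^+})(y)\qquad\text{and}\qquad W_y=\mu_a(y)\,(R_IP_{I^+})(y).$$

If $U_y$ is much larger, then $D$ leads from $y$ to poorly explored pairs more often than the router does.

**Algorithm 2: Recursive Local Learning (RLL).** Let $\alpha=1/(2\Lambda)$ and call $\mathrm{Solve}([1,H+1))$. On a leaf $\{h\}$, Solve solves step $h$ with the roll-in for $h$. On any other interval $I$, it repeats the following.

- Call $\mathrm{Solve}(I^+)$ and then $\mathrm{Solve}(I^-)$.
- For each $t\in I^+$, play two batches. One follows the roll-in for $t$. The other does the same, except that it follows $D$ during $I^-$.
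- In each batch, sum $\kappa^{-1}w_t\mathbf 1[x_a=y]/(1+n_t(x_t)/\kappa)$ over trajectories. Adding over $t$ gives $\hat W_y$ from the first batches and $\hat U_y$ from the second.
- Say that $y$ *fails* if $\hat U_y>(1+\alpha/2)\hat W_y+w_c/16$. If no state fails, return.
- Otherwise *update* the router of $I$ at the first failing $y$. Scale it by $1-\lambda$ and add a copy of the current $D$ with weight $\lambda=\alpha w_c/(1600\hat U_y)$.

These decisions depend only on observed states, so all players make them identically.

We need one property of the shared randomness. Let $\theta=\alpha/(1000\Lambda)$. For a $[0,1]$-valued function $\varphi$ of $(x_a,x_t)$ fixed before a batch, we require

$$\Big|\kappa^{-1}\sum_{\text{batch}}\varphi-K\,\mathbb E\varphi\Big|\le\theta(1+K\,\mathbb E\varphi).\tag{3}$$

For independent trajectories this follows from Bernstein's inequality.

**Lemma 5.** *If $y$ does not fail, then $U_y\le(1+\alpha)W_y+w_c/8$. If $y$ fails, then $U_y\ge(1+\alpha/4)W_y+w_c/20$ and $U_y/2\le\hat U_y\le2U_y$.*

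The central step is to bound the total work caused by updates.

**Lemma 6.** *RLL terminates after $O(SH\Lambda^4\log K)$ batches.*

*Proof.* Consider the potential

$$\Phi=\sum_tw_t\sum_x\ln(1+\mu_t(x)),\qquad 0\le\Phi\le SH(\Lambda+1)\ln(1+K).$$

Take an update at $(I,y)$ and write $U=U_y$ and $W=W_y$. Lemma 5 gives

$$\lambda\le\frac{\alpha}{40},\qquad \frac{\alpha w_c}{3200}\le\lambda U\le\frac{\alpha w_c}{800}.$$

For $t\in I^+$, the update changes $\mu_t$ by $\lambda(u_t-s_t)$, where

$$u_t=\mu_a(y)D_{a\to c}(y,\cdot)R_{c\to t},\qquad s_t=\mu_a(y)R_I(y,\cdot)R_{c\to t}\le\mu_t.$$

We claim that the added mass is also small at every pair. Since $P_{I^+}\ge w_cg_c$, we have $u_c\cdot g_c\le U/w_c$. For all $x,x'$ we have $(1+\mu_c(x))R_{c\to t}(x,x')\le1+\mu_t(x')$. Hence

$$\lambda u_t(x')=\lambda\sum_xu_c(x)g_c(x)\,(1+\mu_c(x))R_{c\to t}(x,x')\le\frac{\lambda U}{w_c}(1+\mu_t(x')).$$

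So $A=\lambda u_tg_t$ and $A'=\lambda s_tg_t$ both lie in $[0,\alpha/40]$ at every state. Therefore $\ln(1+A-A')\ge A-A'-\frac\alpha{40}(A+A')$. Summing with weights $w_t$, the potential increases by at least

$$\lambda\Big(U-W-\frac\alpha{40}(U+W)\Big)\ge\frac{\alpha\lambda U}7=\Omega(|I|/\Lambda^2).$$

The lengths of the updated intervals thus sum to $O(SH\Lambda^3\log K)$. A pass over $I$ without updates costs at most $(\Lambda+1)|I|$ batches. The run consists of one pass over the root and one further pass over $I$ for each update at $I$. ∎

**Lemma 7.** *When RLL terminates, the hypotheses of Lemma 4 hold.*

## 5 Do the Players Need Shared Randomness?

RLL uses shared randomness to draw from routers and to choose indices in local distributions. The players can extract this randomness from the states they observe. If the states carry too little randomness, the game is already easy.

An *experiment* is a batch played with private randomness only. Its *transcript* lists the states seen in each trajectory up to a specified step. Call it *noisy* if no transcript has probability above $0.9$.

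**Lemma 8.** *Using $\tilde O(H)$ batches and no shared randomness, the players either generate the desired equilibrium or agree on a noisy experiment.*

**Lemma 9.** *Property (3) can be ensured with $O(\iota^3)$ fresh shared bits per batch.*

*Proof of Theorem 2.* Apply Lemma 8, and suppose it yields a noisy experiment. Two independent runs have different transcripts with probability at least $0.1$. Given that they differ, their lexicographic order is a fair bit known to all players (von Neumann, 1951). So each shared bit costs $O(\iota)$ batches.

By Lemma 9, the players can run RLL with polylogarithmic overhead. Lemmas 4 and 7 show that its output is the desired equilibrium. By Lemma 6, it uses $\tilde O(SH\cdot K)=\tilde O(S^2H^2\Gamma/\varepsilon^2)$ trajectories. ∎

## A Omitted Proofs

Sections A.1 and A.2 use the notation of Section 3. The rest uses that of Section 4.

### A.1 Every Equilibrium Reaches the Last Gate

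*Proof of Lemma 1.* Let $D$ be a Markov $\varepsilon$-NFCCE. No deviation to a fixed policy gains more than $2\varepsilon H$ in payments.

**Readers.** A *site* is a gate, a cache pair, or the set of puzzle pairs of one step. Fix a reader $i$ in a team of size $m\le H/10$, and let $V$ be its best-response value function against $D$. At a site where it is active, let $v$ be the expectation of $V$ at the probe target.

The reader's action never affects its immediate payment. Apart from the probe, every transition it affects leads only to pairs where it is never paid. Its one-step value therefore has the form $f(a_{-i})+\xi va_i/(4m)$ where it is active, and does not depend on $a_i$ elsewhere. Telescoping $V$ along a trajectory of $D$ shows that its best-response gain is

$$\sum_{\text{active sites}}\Pr[\text{site is reached}]\cdot\frac{\xi|v|}{2m}\cdot\Pr[a_i\ne\operatorname{sign}v\mid\text{site}].$$

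Every term is nonnegative, and $4m^2\varepsilon H\xi^{-4}\le\xi$. A union bound over the team gives the following.

> **(R)** At a site reached with probability at least $\xi^2$, with conditional probability at least $1-\xi$, all active readers with $|v|\ge\xi$ play $\operatorname{sign}v$.

If the target is a puzzle or cache pair, then $v$ is within $2\xi$ of the expected payment there, since each later payment requires a further probe.

**Gates.** Suppose gate $j$ is reached with probability at least $1/4$, and channel $j$ is entered with probability at least $\ell\xi^2$. Then every $c(j,d)$ is reached with probability at least $\xi^2$, using the probe for $d=1$ and the channel for $d\ge2$. Apply (R) upward from the bottom. Each $c(j,d)$, including the gate, is lit with probability at least $1-\xi$.

If a gate reached with probability at least $1/4$ is lit with probability at least $\xi$, its channel is entered with probability at least $\xi/(4\ell)\ge\ell\xi^2$. Such a gate is therefore lit with probability either below $\xi$ or at least $1-\xi$.

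Follow the likely turns from the root. Each level retains a $1-3/\ell$ fraction of the probability, and there are at most $\ell/10$ levels. By induction, every gate on this path is reached with probability at least $1/4$. Let $e$ be the leaf at its end.

If $e=J-1$, the path turns right at gate $J-1$ and we are done. Suppose $e<J-1$. The path turns left at gate $e+1$, so channel $e+1$ is entered with probability below $\ell\xi^2$. We derive a contradiction.

**Stages.** Say that step $h$ has *level* $\tau$ if, given that a puzzle pair of that step is reached, the stage lies in $\{\tau,\tau+1\}$ with probability at least $1-\xi$. No step has level $(e+1)B-1$, since channel $e+1$ would then be entered with probability at least $1/(16L)\ge\ell\xi^2$.

From the root, play reaches leaf $e$ with probability at least $0.7$, and another leaf with probability at most $\ell\xi$. Nonzero entries of $\mathsf E(eB)$ have magnitude at least $1/4$. By (R), step $L$ has level $\tau_L=eB$.

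Now suppose step $h\ge2$ has level $\tau=\tau_h\in[eB,(e+1)B-2]$. Let $s'$ be the index $s$ of its message, clipped to $[\tau,\tau+2]$. The values $v$ of the readers at step $h-1$ are within $4\xi$ of the entries of $\mathbb E\,\mathsf E(s')$.

For $k\in[\tau-2,\tau+2]$, put $\alpha_k=\Pr[k\le s'\le k+2]$. In register $k$ of $\mathbb E\,\mathsf E(s')$, the key entries are $\alpha_kz_k$. The flag entry is at most $\alpha_k-1/4$, and equals $\alpha_k-\theta_k$ if $k\ge\tau$. On the event in (R), the following hold at step $h-1$.

- Register $k$ has flag $-1$ if $\alpha_k\le1/8$, and spells $z_k$ otherwise. So the stage is at most $\tau+2$.
- Since $\alpha_\tau=1$, the stage is at least $\tau$.
- If $\alpha_{\tau+1}\ge\theta_{\tau+1}+1/(8B)$, the stage is at least $\tau+1$. In this case set $\tau_{h-1}=\tau+1$.
- Otherwise $\alpha_{\tau+2}\le\alpha_{\tau+1}<\theta_{\tau+2}-1/(8B)$, so register $\tau+2$ has flag $-1$. In this case set $\tau_{h-1}=\tau$.

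Here we used $1/(8B)\ge5\xi$ and $\theta_{\tau+2}=\theta_{\tau+1}+1/(4B)$. In either case, step $h-1$ has level $\tau_{h-1}$. Since level $(e+1)B-1$ is excluded, the induction continues to step 1, and

$$\tau_1-\tau_L\le B-2.\tag{4}$$

**Solvers.** Let $m_h\in[1/(2L),1/L]$ be the probability of reaching a puzzle pair at step $h$. Let $\beta_h$ be the conditional probability that the stage is $\tau_h$ and the pair is unsolved.

Consider the deviation in which solver $b$ of team $i$ plays $\pi(u,k)_b$ at each puzzle pair $u$ of each step $h$, where $k\in\{\tau_h,\tau_h+1\}$ has parity $i$. This leaves the visit probabilities of puzzle pairs unchanged. Whenever the stage is $k$, it corrects any mismatch. It can lose only when the stage is outside $\{\tau_h,\tau_h+1\}$.

Each match is worth $\Delta\lceil H/2\rceil/(2\ell)$. Summing the gains of all $2\ell$ solvers gives

$$\frac{\Delta\lceil H/2\rceil}{2\ell}\sum_hm_h(\beta_h-2\ell\xi)\le4\ell\varepsilon H.$$

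Hence $\sum_hm_h\beta_h\le16\ell^2\varepsilon/\Delta+2\ell\xi\le0.05$, and so $\sum_h\beta_h\le L/10$.

At least $B$ of the steps $2,\dots,L$ therefore have $\beta_h\le1/4$. At each of them $\alpha_{\tau_h+1}\ge3/4-\xi$, so $\tau_{h-1}=\tau_h+1$. This contradicts (4). ∎

### A.2 The Last Gate Is Slow to Reach

*Proof of Lemma 2.* A *puzzle* is a pair $(u,k)$, and an *attempt* at it is a visit to $u$ with stage $k$. We bound the probabilities of three bad events. The number of trajectories is polynomial in $SHN/\varepsilon$, so for large $C$ each bound is at most $0.01$.

**Some puzzle is solved within its first $n$ attempts.** Fix a puzzle with password $\pi$, and condition on all other secrets. An attempt $a\in[N]^\ell$ reveals at most whether $a=\pi$, a uniform index $b$, and a sign of mean $\Delta\mathbf 1[a_b=\pi_b]$. To bound the probability of a first success, we may run the learner with the answer "$a\ne\pi$" given every time.

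Let $\mathbb E_0$ refer to fair signs. Let $L_b(x)$ be the product of $1+\Delta\cdot\mathrm{sign}$ over the previous attempts with index $b$ and $a_b=x$. By a change of measure, the next attempt succeeds with probability $N^{-\ell}\,\mathbb E_0\prod_bL_b(a_b)$.

Put $\psi(u)=u-1-\ln u\ge0$ and

$$\Psi_b=\tfrac34N+2\sum_x\psi(L_b(x)).$$

Since $u\le2\psi(u)+2\ln2$ and $N\ge2$, we have $\Psi_b\ge\max_xL_b(x)$. Each attempt changes a single $\Psi_b$. Under $\mathbb E_0$, its expected increase is $-\ln(1-\Delta^2)\le2\Delta^2\le(3\Delta^2/N)\Psi_b$.

Throughout the first $n$ attempts, we therefore have $\mathbb E_0\prod_b\Psi_b\le e^3(3N/4)^\ell$. A union bound over attempts and puzzles gives $LJTn\,e^3(3/4)^\ell$.

**Some puzzle pair is visited more than $n$ times in $R$ consecutive trajectories.** For one pair and one window, the count is dominated by a binomial of mean at most $n/8$. The probability is at most $2^{-n}$, and a union bound suffices because $n\ge H^{21}$.

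**A key leaks.** Let the *frontier* $F$ be the least nonnegative integer which exceeds the stage of every puzzle solved so far and is not $-1$ modulo $B$. A *leak* occurs if an active register or team spells $z_k$ with $k>F$, or if a bottom $c(j,\ell)$ with $jB>F$ is visited. We count the final draw from the output as one more play.

Consider a modified process in which keys beyond the frontier are never recognized and such bottoms are unlit. It agrees with the true process until the first leak.

In the modified process, payments involve only keys up to the updated frontier. This includes leaf $e\ge1$, which is reached only by lighting gate $e$. Later keys thus remain uniform given the history, and each string played matches one with probability at most $T2^{-\ell}$.

Also, channel $j$ is entered only when $F\ge jB-1$, and hence $F\ge jB$. A bottom with $jB>F$ can therefore be reached only by $\ell$ consecutive probes, which has probability at most $\xi^\ell$ per trajectory. A union bound controls both kinds of leak.

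**Conclusion.** Suppose no bad event occurs. The frontier then moves to its next possible value only when a puzzle of stage $F$ is solved. This takes more than $n$ attempts at one pair, all made after the frontier reached $F$. Each move therefore comes at least $R$ trajectories after the previous one, or after the first trajectory.

Reaching $(J-1)B$ takes $(J-1)(B-1)$ moves, so the final frontier is smaller than $(J-1)B$. Lighting gate $J-1$ in the final draw would then be a leak. ∎

### A.3 Analysis of the Local Learner

*Proof of Lemma 3.* Condition on the full history before round $k$. Let $Q_k(l)=\mathbb E_k[y_k\mid l_k=l]$ and $s_k(l)=\mathbb E_k[d_k^2\mid l_k=l]$. Write $X_k(j,l)$ for the first term of $G_k(j,l)$. We use $|d_k+\eta d_k^2|\le2|d_k|\le2H$ and $\omega_k(j)q_k(j,l)\le p_k(l)$.

**Lower bound on the gains.** Fix $j$ and $l$ and omit them from the notation. We have

$$\mathbb E_kX_k=\omega_k(Q_k-\bar y_{k-1}+\eta s_k),\qquad|X_k|\le2H\rho_k,\qquad\mathbb E_kX_k^2\le4\rho_k\omega_ks_k.$$

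For each power of two $r\le2/\zeta$, apply (1) to $-X_k\mathbf 1[\rho_k\le r]$ with $\lambda=\eta/(4r)$. This is valid because $\rho_k$ is known before round $k$. Taking $r\in[\rho_n,2\rho_n)$ gives

$$\sum_kX_k\ge\sum_k\omega_k(Q_k-\bar y_{k-1})-8\rho_n\iota/\eta.$$

The second terms of $G_k$ sum to $\rho_n/(4\eta_0)=8\rho_n\iota/\eta$. Hence

$$\sum_kG_k(j,l)\ge\sum_k\omega_k(j)(Q_k(l)-\bar y_{k-1}).\tag{5}$$

**Upper bound on the gains.** Fix a row $j$. The numbers $q_k(\rho_k-\rho_{k-1})=1-\rho_{k-1}/\rho_k$ lie in $[0,1]$, and sum over $k$ to at most $1+\ln(1/\zeta)=O(\iota)$. So $z_k(l)=\eta_0q_k(j,l)G_k(j,l)$ has magnitude at most $2H\eta_0+1/4\le1/2$.

The standard bound for following the regularized leader (Lattimore and Szepesvári, 2020, Ch. 28) states that regret is at most the range of the regularizer plus $\sum_k\sup_{q>0}[\langle q-q_k,G_k\rangle-\mathrm{Br}(q,q_k)]$. Here $\mathrm{Br}$ is the Bregman divergence of the regularizer. For the log barrier, the supremum is

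$$\eta_0^{-1}\sum_l\big(-z_k(l)-\ln(1-z_k(l))\big)\le\eta_0^{-1}\sum_lz_k(l)^2.$$

Sum over rows, using $\sum_j\omega_k(j)q_k(j,l)=p_k(l)$. For any feasible distributions $u_j$, we obtain

$$\sum_{j,k}\langle u_j,G_k(j,\cdot)\rangle\le\sum_kd_k+(\eta+8\eta_0)\sum_kd_k^2+O(\Gamma/\eta).\tag{6}$$

Given a deviation $f$, take $u_j=(1-N\zeta)e_{f(j)}+\zeta\mathbf 1$. Compared with $e_{f(j)}$, this loses at most $nN\zeta H\le H$ in total on the right of (5). The identity $\sum_k\frac{k-1}kd_k^2=n\hat\sigma_n^2$ gives $\sum_kd_k^2\le H^2+2n\hat\sigma_n^2$. Combining (5) and (6), and using $\eta H\le1$,

$$\frac1n\sum_{k,j}\omega_k(j)Q_k(f(j))\le\bar y_n+4\eta\hat\sigma_n^2+O\Big(\frac\Gamma{\eta n}\Big).$$

The left side is the expected feedback of $f$ under the local distribution. This proves (a).

**Part (b).** For every integer $m\in[0,H]$, apply (1) to $y_k-m$ with $\lambda=\eta$, and to $(y_k-m)^2$ with $\lambda=H^{-2}$. For the $m$ nearest to $\mathbb Ey$, we have $\frac1n\sum_k\mathbb E_k(y_k-m)^2\le\sigma^2+1$. Therefore

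$$\bar y_n-\mathbb Ey\le\eta(\sigma^2+1)+\frac{\iota}{\eta n},\qquad\hat\sigma_n^2\le2(\sigma^2+1)+\frac{H^2\iota}n.$$

Substituting these into $Y$ proves (b). ∎

### A.4 Analysis of RLL

*Proof of Lemma 4.* Fix a player. By Lemma 3(a) and backward induction, $\bar V_h$ bounds the value of every deviation.

At each pair, let $\sigma_h^2$ be the variance of the feedback $y=r+\bar V_{h+1}(x')$ under $D$. Let $e_h$ be the positive part of $\bar V_h-\mathbb Ey$, and put $\mathcal E=\mathbb E_D\sum_{h<\tau}e_h(x_h)$. Telescoping $\bar V$ up to time $\tau$ shows that any deviation gains at most

$$\mathcal E+H\Pr[\tau\le H]\le\mathcal E+2H\mathcal G.$$

Since $y^2\le\bar V_{h+1}(x')^2+2H$ and $(\mathbb Ey)^2\ge\bar V_h^2-2He_h$, a second telescoping gives

$$\mathbb E_D\sum_{h<\tau}\sigma_h^2(x_h)\le3H^2+2H\mathcal E.$$

Before time $\tau$ we have $1/n_h\le g_h$. By Lemma 3(b),

$$\mathcal E\le9\eta(4H^2+2H\mathcal E)+O(\Gamma\mathcal G/\eta).$$

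Thus $\mathcal E\le\varepsilon H/5+O(\Gamma H\mathcal G/\varepsilon)$. By (2), $\mathcal G\le8\varepsilon^2/(C_1\Gamma)$, so the gain is at most $\varepsilon H$ for large $C_1$. ∎

*Proof of Lemma 5.* At the time of the test, the counts $n_t$ for $t\in I^+$ were collected under the current $\mu_t$. By (3), $1/(1+n_t/\kappa)$ lies in $(1\pm2\theta)g_t$. Applying (3) to the test batches gives

$$|\hat U_y-U_y|\le4\theta U_y+\theta\sum_{t\in I^+}w_t\le\frac\alpha{100}(U_y+w_c).$$

The same holds for $W_y$. Substituting these bounds into the failure condition, with $\alpha\le1/2$, gives both stated inequalities. On failure we have $w_c\le20U_y$, so $|\hat U_y-U_y|\le U_y/2$. ∎

*Proof of Lemma 7.* After the last call to $\mathrm{Solve}(I)$ returns, the algorithm only solves earlier steps and updates routers of intervals lying entirely before $I$. Neither changes any quantity attached to $I$.

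So each step was last solved with the final $\mu_h$ and $\bar V_{h+1}$, and the last test at every interval concerns the final quantities. By (3), $n_h(x)\ge1+\mu_h(x)$ whenever $\mu_h(x)\ge1$. It remains to prove (2).

Let $\tilde D_{a\to t}$ be the kernel of $D$ when play is killed on leaving any pair with $\mu_h(x)<1$. For every non-leaf $I$,

$$\tilde D_{a\to c}P_{I^+}\le(1+\alpha)R_IP_{I^+}+\tfrac14w_cg_a.\tag{7}$$

Indeed, the left side vanishes at $y$ if $\mu_a(y)<1$. Otherwise, divide the first bound of Lemma 5 by $\mu_a(y)$ and use $1/\mu_a(y)\le2g_a(y)$.

Define

$$Q_I=\sum_{t\in I}w_t\tilde D_{a\to t}g_t,\qquad Z_I=\sum_{I'\subseteq I}\frac{|I'|}2\tilde D_{a\to a'}g_{a'},$$

where $I'$ ranges over non-leaf dyadic intervals and $a'$ is the first step of $I'$. Then

$$Q_I=Q_{I^-}+\tilde D_{a\to c}Q_{I^+},\qquad Z_I=Z_{I^-}+\tilde D_{a\to c}Z_{I^+}+w_cg_a.$$

On leaves, $Q_I=P_I$ and $Z_I=0$. Using (7), induction on the height $k$ of $I$ gives

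$$Q_I\le(1+\alpha)^k\big(P_I+\tfrac14Z_I\big).$$

The half-lengths of the intervals starting at $t$ sum to at most $w_t$, so $Z_I\le Q_I$. At the root, $(1+\alpha)^\Lambda\le2$, and therefore $Q_I\le4P_I$. Averaging over $p_0$,

$$\mathcal G\le4\sum_tw_t\sum_x\frac{\mu_t(x)g_t(x)}K\le\frac{4SH(\Lambda+1)}K.\qquad∎$$

### A.5 Extracting Shared Randomness

*Proof of Lemma 8.* Process the steps $h=H,\dots,1$. For $\gamma\in[0,1]$, define an experiment $E_h(\gamma)$ in which everyone plays action 1 before step $h$. Each player decides once, privately and with probability $\gamma$, to run its local learners at step $h$. Otherwise it plays action 1 there too. The transcript extends to step $\min(h+1,H)$.

To *test* an experiment, repeat it $O(\iota)$ times. By the Dvoretzky–Kiefer–Wolfowitz inequality for the lexicographic order, this estimates all transcript probabilities to within $0.05$. If no empirical frequency reaches $0.85$, the experiment is noisy and we stop. Otherwise it has a *modal* transcript, of probability at least $0.8$.

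Test $E_h(0)$ and $E_h(1)$. If their modal transcripts differ, bisect on $\gamma$, keeping two endpoints with different modal transcripts. The laws at such endpoints have total variation distance at least $0.6$. Coupling the private decisions bounds this distance by $M|\gamma-\gamma'|$. So a noisy experiment is found within $\lceil\log_2(2M)\rceil$ halvings.

If the modal transcripts agree, adopt a run of $E_h(1)$ with that transcript as the solution of step $h$, and continue to step $h-1$.

Suppose this happens at every step. The trajectories of $E_h(0)$ are i.i.d., so its modal transcript repeats a single path. These paths are prefixes of one path $x_1^*,\dots,x_H^*$, and $p_0(x_1^*)\ge0.8^{1/(\kappa K)}\ge1-1/K$.

No trajectory in an adopted run left this path. Apply (1) with $\lambda=1/2$ to the negated indicators of leaving it. Under $D$, the probability of leaving from $(x_h^*,h)$ is then at most $4\iota/(\kappa K)\le1/K$. With $\mu_h=K\mathbf 1_{x_h^*}$ we get $\mathcal G\le2H/K$, so Lemma 4 applies. ∎

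*Proof of Lemma 9.* We use two published results.

- **Nisan (1992).** For read-once programs of width $w$ which read $n$ blocks of $b$ bits, there is an explicit generator with seed length $O((b+\log(nw/\gamma))\log n)$ which changes the law of the final state by at most $\gamma$ in total variation.
- **Bellare and Rompel (1994).** If $X$ is a sum of $r$-wise independent $[0,1]$-valued variables, with $r\ge4$ even, then $\Pr[|X-\mathbb EX|\ge A]\le8((r\,\mathbb EX+r^2)/A^2)^{r/2}$.

A trajectory needs at most $2H$ shared draws. Each can be made from $O(\iota)$ bits with negligible rounding error.

Fix the private and environmental randomness of the trajectory, by sampling a next state in advance for every pair, stored distribution and index. Then $(x_a,x_t)$ is computed from the shared bits by a read-once program of polynomial width. Its memory holds $x_a$, the current state and the current router draw. By Nisan's result, a seed of $O(\iota^2)$ bits produces the correct law to within $\theta/(2K)$, including rounding.

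Choose the seeds of a batch to be $r$-wise independent, with $r=2\lceil\iota\rceil$, as the values of a random polynomial of degree less than $r$ over a finite field. This takes $O(\iota^3)$ bits. The Bellare–Rompel bound with $A=\theta(\kappa+\mathbb EX)/4$ gives (3), because $\kappa$ is a large multiple of $r/\theta^2$.

Lemma 3 is unaffected. The seeds can be included in the history, and the local learners use fresh private randomness. ∎
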